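\documentclass[11pt]{amsart}
\usepackage[british]{babel}
\usepackage[margin=1.15in]{geometry}
\usepackage{amssymb,mathtools}
\usepackage[shortlabels]{enumitem}

\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\At}{At}
\newcommand{\rest}{\mathbin{\vartriangleright}}
\newcommand{\parrow}{\rightharpoonup}
\newcommand{\defn}[1]{\textbf{#1}}
\newcommand{\cA}{\mathfrak A}
\newcommand{\cB}{\mathfrak B}
\newcommand{\cC}{\mathfrak C}
\newcommand{\aralg}{\mathbf{AtRepAlg}}
\newcommand{\setq}{\mathbf{Set_q}}
\newcommand{\op}{^{\mathrm{op}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

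\title[Difference--restriction algebras: the discrete adjunction]
{Difference--restriction algebras with operators: a short proof of the
discrete adjunction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Borlido and McLean's adjunction
between atomic representable difference--restriction algebras and set
quotients, with any family of compatibility preserving completely additive
operators. Domain restriction is handled as one more operator: two of the
three conditions defining a morphism of set quotients are exactly the back
and forth conditions for a ternary relation. Morphisms can therefore be
recognised from their inverse images of points, and the adjunction, with or
without operators, reduces to one chain of equalities. The associated
completion and duality theorems follow.
\end{abstract}

\maketitle

\section{Introduction}

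Collections of partial functions closed under relative complement and domain
restriction play, for partial functions, a role like that of Boolean algebras
for sets. Borlido and McLean axiomatised these algebras in~\cite{BM1}.
In~\cite{BM2} they proved that the atomic ones, with complete homomorphisms,
are contravariantly adjoint to a category of set quotients
\cite[Theorem~3.9]{BM2}, and that the adjunction persists when operators are
added \cite[Theorem~5.6]{BM2}. Borlido, Kudryavtseva, and McLean have since
obtained a topological counterpart~\cite{BKM}. Related dualities for skew
Boolean algebras are due to Bauer and Cvetko-Vah~\cite{BC} and to
Kudryavtseva~\cite{K}.

The proof in~\cite{BM2} draws on the structure theory and the complete
representation theorem of~\cite{BM1}. The dual of a homomorphism is assembled
from the Boolean duals of its restrictions to principal downsets. These are
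shown to agree, and the resulting partial map is shown, by three separate
arguments, to preserve equivalence and to be fibrewise injective and
surjective. Another argument shows that the dual of such a map preserves
domain restriction. Naturality and the triangle identities are left to the
reader, and five further lemmas deal with operators. The proof of the
topological theorem in~\cite{BKM} likewise verifies the three conditions one
at a time and adds operators in a second stage.

In the present paper we prove both theorems of~\cite{BM2} by a single argument
(Theorem~\ref{t:adj}). Write $\sim$ for the relation of lying in the same fibre
of a set quotient. Our observation is that preservation of equivalence and
fibrewise surjectivity are \emph{precisely} the reverse forth and back
conditions for the ternary relation
\[ x_1\sim x_2=x_3. \]
So they need no treatment beyond that given to an operator, while fibrewise
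injectivity says only that the inverse image of each point belongs to the dual
algebra. A homomorphism $h$ into a dual algebra then has an evident transpose,
the map whose inverse image at an atom $p$ is $h(p)$, and this is a morphism
simply because $h$ is a homomorphism. There is nothing to glue, and neither
naturality nor the triangle identities have to be checked. We use no result
of~\cite{BM1} or~\cite{BM2}, and we do not use Boolean duality. The only theorem
quoted is the description of adjunctions by universal
arrows~\cite{ML}.

The other ingredients are not new. The passage between operators and relations
on atoms is J\'onsson and Tarski's~\cite{JT}, and reading back and forth
conditions as an equation between inverse images is standard in modal
logic~\cite{T,G}. The categories and functors are those of~\cite{BM2}, and the
facts about atoms that we prove in Section~\ref{s:prelim} are in substance
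those of \cite[\S6]{BM1}. Sections are treated as subsets
in \cite[\S5]{BM2}, in~\cite{BC}, and in~\cite{BKM}. The closest precedent we
know for our observation is in \cite[\S3]{BKM}, where preservation of domain
restriction is deduced from the two conditions by a calculation with inverse
images. Here it is the converse implication that yields the adjunction.

\subsubsection*{Structure of paper}
Section~\ref{s:prelim} defines the algebras and proves one lemma about their
atoms. In Section~\ref{s:adj} we characterise the morphisms of set quotients
(Lemma~\ref{l:morphisms}) and prove the adjunction (Theorem~\ref{t:adj}).
Section~\ref{s:completion} derives the completion theorem
(Theorem~\ref{t:completion}) and the duality (Corollary~\ref{c:duality}).

\section{Algebras of functions and their atoms}\label{s:prelim}

Partial functions are regarded as sets of ordered pairs. Joins and meets are
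written $\sum$ and $\prod$. Our terminology follows~\cite{BM2}.

\begin{definition}
An \defn{algebra of partial functions} is a nonempty set of partial functions
between two fixed sets that is closed under, and equipped with, the operations
\[ a-b\coloneqq a\setminus b,\qquad
   a\rest b\coloneqq\{(u,v)\in b\mid u\in\dom(a)\}. \]
A $\{-,\rest\}$-algebra isomorphic to one of these is \defn{representable}.
\end{definition}

In a representable algebra we put $0\coloneqq a-a$ and write $a\le b$ if
$a-b=0$. We write $a\sim b$ if $a\rest b=b$ and $b\rest a=a$, and we call $a$
and $b$ \defn{compatible} if $a\rest b=b\rest a$. For partial functions, $0$ is
the empty function, and the three relations are inclusion, having the same
domain, and agreeing wherever both are defined.

An \defn{atom} is a minimal nonzero element, and the algebra $\cA$ is
\defn{atomic} if there is an atom below each nonzero element. We write
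$\At(\cA)$ for the set of atoms and put
\[ \widehat a\coloneqq\{p\in\At(\cA)\mid p\le a\}. \]
Thus $\widehat p=\{p\}$ when $p$ is an atom. A homomorphism is \defn{complete}
if it preserves all joins that exist.

\begin{lemma}\label{l:atoms}
Let $\cA$ be atomic and representable, let $a,b\in\cA$, and let
$S\subseteq\cA$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{a:diff} $\widehat{a-b}=\widehat a\setminus\widehat b$, and $a\le b$
  if and only if $\widehat a\subseteq\widehat b$.
\item\label{a:join} $a=\sum S$ if and only if
  $\widehat a=\bigcup_{s\in S}\widehat s$. In particular, $a=\sum\widehat a$.
\item\label{a:dom} The domains of two atoms are equal or disjoint, in any
  representation. Hence atoms $p,q$ are compatible if and only if $p\sim q$
  implies $p=q$.
\item\label{a:rest} $\widehat{a\rest b}
  =\{q\in\widehat b\mid p\sim q\text{ for some }p\in\widehat a\}$.
\end{enumerate}
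\end{lemma}

\begin{proof}
We may assume $\cA$ is an algebra of partial functions. (We do not assume that
its atoms are singletons or that its joins are unions.)

For \ref{a:diff}: if $p$ is an atom then $p-b$ is $0$ or $p$, so $p$ is either
included in $b$ or disjoint from it. This gives the equation. By atomicity,
$a-b=0$ exactly when $\widehat{a-b}$ is empty, which gives the second claim.

For \ref{a:join}: if $\widehat a=\bigcup_{s\in S}\widehat s$ then $a=\sum S$
by~\ref{a:diff}. Conversely, suppose $a=\sum S$. Then $\widehat a$ includes
every $\widehat s$. If some $p\in\widehat a$ belonged to no $\widehat s$, then
by~\ref{a:diff} the element $a-p$ would be an upper bound of $S$ strictly
below~$a$.

For \ref{a:dom}: if the domains of atoms $p$ and $q$ intersect, then
$0\ne p\rest q\le q$, so $p\rest q=q$. By symmetry $q\rest p=p$.

For \ref{a:rest}: if $q\le b$ and $q\sim p\le a$, then
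$\dom(q)\subseteq\dom(a)$, so $q\le a\rest b$. Conversely, if $q$ is an atom
below $a\rest b$, then $q\le b$ and $q\rest a\ne0$. Take an atom
$p\le q\rest a$. Then $p\le a$ and $\dom(p)\subseteq\dom(q)$, so $p\sim q$
by~\ref{a:dom}.
\end{proof}

\begin{remark}
Completeness of homomorphisms is also expressed in~\cite{BM2} as preservation
of existing nonempty meets. We shall not need this form, but for atomic
algebras the equivalence is quickly seen. Let $t\in S$. By
Lemma~\ref{l:atoms}\ref{a:diff}, we have $b=\prod S$ if and only if
$\widehat b=\bigcap_{s\in S}\widehat s$. Hence, for an upper bound $a$ and a
lower bound $b$ of $S$,
\[ a=\sum S\iff\prod_{s\in S}(a-s)=0,\qquad
   b=\prod S\iff\sum_{s\in S}(t-s)=t-b. \]
Since homomorphisms preserve $-$, $0$, and bounds, each form of completeness
implies the other.
\end{remark}

Fix a set $\sigma$ of additional operation symbols of finite arity. It may be
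empty, and it may contain constants.

\begin{definition}
An $n$-ary operation $\Omega$ on a representable algebra is
\defn{compatibility preserving} if $\Omega(a_1,\dots,a_n)$ is compatible with
$\Omega(a'_1,\dots,a'_n)$ whenever each $a_i$ is compatible with $a'_i$. It is
\defn{completely additive} if it preserves all existing joins, including the
empty one, in each argument separately.

The objects of the category $\aralg(\sigma)$ are the atomic representable
algebras equipped with an operation having these two properties for each
symbol in $\sigma$. Its morphisms are the complete homomorphisms for the
signature $\{-,\rest\}\cup\sigma$.
\end{definition}

\section{Discrete adjunction for algebras with operators}\label{s:adj}

In this section we describe the category of set quotients, characterise its
morphisms, and then construct the two adjoint functors.

A \defn{set quotient} is a surjection $\pi\colon X\twoheadrightarrow X_0$, which
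we usually denote by $X$. We write $x\sim x'$ if $\pi(x)=\pi(x')$, and call $x$
and $x'$ \defn{compatible} if $x\sim x'$ implies $x=x'$. A \defn{section} is a
set of pairwise-compatible points, that is, a subset of $X$ with at most one
point in each fibre.

\begin{definition}\label{d:setq}
An object of $\setq(\sigma)$ is a set quotient $X$ carrying, for each $n$-ary
$\Omega\in\sigma$, an $(n+1)$-ary relation $R_\Omega$ with the
\defn{compatibility property}: if $R_\Omega x_1\dots x_nx$ and
$R_\Omega x'_1\dots x'_nx'$, and each $x_i$ is compatible with $x'_i$, then $x$
is compatible with $x'$.

A morphism from $X$ to $Y$ is a partial function $\varphi\colon X\parrow Y$
such that
\begin{enumerate}[label=(Q.\arabic*)]
\item\label{Q1} if $x,x'\in\dom(\varphi)$ and $x\sim x'$, then
  $\varphi(x)\sim\varphi(x')$;
\item\label{Q2} if $x,x'\in\dom(\varphi)$, $x\sim x'$, and
  $\varphi(x)=\varphi(x')$, then $x=x'$;
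\item\label{Q3} if $x\in\dom(\varphi)$ and $y\sim\varphi(x)$, then
  $y=\varphi(x')$ for some $x'\in\dom(\varphi)$ with $x'\sim x$;
\end{enumerate}
and such that the following hold for each $\Omega\in\sigma$.
\begin{itemize}
\item \defn{Reverse forth}: if $R_\Omega x_1\dots x_nx$ and
  $x_1,\dots,x_n\in\dom(\varphi)$, then $x\in\dom(\varphi)$ and
  $R_\Omega\varphi(x_1)\dots\varphi(x_n)\varphi(x)$.
\item \defn{Back}: if $x\in\dom(\varphi)$ and
  $R_\Omega y_1\dots y_n\varphi(x)$, then $R_\Omega x_1\dots x_nx$ for some
  $x_1,\dots,x_n\in\dom(\varphi)$ with $\varphi(x_i)=y_i$ for each $i$.
\end{itemize}
\end{definition}

Conditions \ref{Q1}--\ref{Q3} are preservation of equivalence, fibrewise
injectivity, and fibrewise surjectivity from \cite[Definition~3.2]{BM2},
written out on points.

We now place $\rest$ on the same footing as the symbols of $\sigma$. Put
$\sigma^+\coloneqq\sigma\cup\{\rest\}$, and on every object $X$ define
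\[ R_{\rest}x_1x_2x\iff x_1\sim x_2=x. \]
For $\Omega\in\sigma^+$ and arbitrary subsets $U_1,\dots,U_n$ of $X$, let
\begin{equation}\label{e:complex}
 \Omega_X(U_1,\dots,U_n)\coloneqq
 \{x\in X\mid R_\Omega x_1\dots x_nx\text{ for some }
   x_1\in U_1,\dots,x_n\in U_n\}.
\end{equation}
Each $\Omega_X$ distributes over arbitrary unions in each argument. For $\rest$
the formula reads
\begin{equation}\label{e:rest}
 U\rest_XV=\{v\in V\mid u\sim v\text{ for some }u\in U\}.
\end{equation}

\begin{lemma}\label{l:morphisms}
Let $\varphi\colon X\parrow Y$ be a partial function between objects of
$\setq(\sigma)$. The following are equivalent.
\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{m:mor} $\varphi$ is a morphism.
\item\label{m:pt} $\varphi^{-1}$ takes singletons to sections, and for all
  $\Omega\in\sigma^+$ and all singletons $V_1,\dots,V_n\subseteq Y$,
  \begin{equation}\label{e:hom}
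   \varphi^{-1}\bigl(\Omega_Y(V_1,\dots,V_n)\bigr)
   =\Omega_X\bigl(\varphi^{-1}(V_1),\dots,\varphi^{-1}(V_n)\bigr).
  \end{equation}
\item\label{m:all} $\varphi^{-1}$ takes sections to sections, and
  \eqref{e:hom} holds for all $\Omega\in\sigma^+$ and all subsets
  $V_1,\dots,V_n\subseteq Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $V_i=\{y_i\}$. A point $x$ lies in the left side of~\eqref{e:hom} when
$x\in\dom(\varphi)$ and $R_\Omega y_1\dots y_n\varphi(x)$. It lies in the right
side when $R_\Omega x_1\dots x_nx$ for some $x_i$ with $\varphi(x_i)=y_i$. So
the inclusion $\supseteq$, for all singletons, is the reverse forth condition
for $R_\Omega$, and the inclusion $\subseteq$ is the back condition.

For $R_{\rest}$, the reverse forth condition says that $x_1\sim x_2$ in
$\dom(\varphi)$ implies $\varphi(x_1)\sim\varphi(x_2)$. This is~\ref{Q1}. The
back condition says that $y_1\sim\varphi(x)$ implies $y_1=\varphi(x_1)$ for
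some $x_1\sim x$. This is~\ref{Q3}. Finally, \ref{Q2} says that $\varphi^{-1}$
takes singletons to sections. Hence \ref{m:mor} and \ref{m:pt} are equivalent.

Suppose they hold. Both sides of~\eqref{e:hom} distribute over unions in each
$V_i$, so the equation extends to all subsets. If $V$ is a section and
$x\sim x'$ lie in $\varphi^{-1}(V)$, then $\varphi(x)\sim\varphi(x')$
by~\ref{Q1}, so $\varphi(x)=\varphi(x')$, and then $x=x'$ by~\ref{Q2}. This
proves~\ref{m:all}, of which \ref{m:pt} is a special case.
\end{proof}

By~\ref{m:all}, identities and composites of morphisms are morphisms, so
$\setq(\sigma)$ is a category.

\subsection{The functor $G$}
For an object $X$ of $\setq(\sigma)$, let $GX$ be the set of its sections, with
set difference and the operations $\Omega_X$ for $\Omega\in\sigma^+$. For a
morphism $\varphi\colon X\parrow Y$, let $G\varphi\colon GY\to GX$ be
$V\mapsto\varphi^{-1}(V)$. We identify a section $U$ with the partial function
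$\{(\pi(x),x)\mid x\in U\}$ from $X_0$ to $X$. Under this identification these
are the definitions of~\cite{BM2}.

\begin{proposition}\label{p:G}
$G$ is a functor $\setq(\sigma)\op\to\aralg(\sigma)$. In $GX$, the atoms are the
singletons, the joins that exist are unions, and two sections are compatible
exactly when their union is a section.
\end{proposition}

\begin{proof}
Subsets of sections are sections, so $GX$ is closed under difference and
under~\eqref{e:rest}. Our identification makes these the operations of an
algebra of partial functions, ordered by inclusion. The claims about atoms,
joins, and compatibility follow, as does atomicity.

Let $\Omega\in\sigma$. By the compatibility property, $\Omega_X$ takes sections
to sections, and it is completely additive because it distributes over unions.
If each $U_i$ is compatible with $U'_i$, then $\Omega_X(U_1,\dots,U_n)$ and
$\Omega_X(U'_1,\dots,U'_n)$ are subsets of the section
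$\Omega_X(U_1\cup U'_1,\dots,U_n\cup U'_n)$, so they are compatible.

Inverse image preserves differences and unions, so $G\varphi$ is a complete
homomorphism by Lemma~\ref{l:morphisms}\ref{m:all}. Taking inverse images also
preserves identities and reverses composition.
\end{proof}

\subsection{The functor $F$}
We need to define $F$ only on objects. For $\cA$ in $\aralg(\sigma)$, let $F\cA$
be the set quotient $\At(\cA)\twoheadrightarrow\At(\cA)/{\sim}$ with the
relations
\[ R_\Omega p_1\dots p_np\iff p\le\Omega(p_1,\dots,p_n)
   \qquad(\Omega\in\sigma). \]

\begin{lemma}\label{l:unit}
$F\cA$ is an object of $\setq(\sigma)$, and $\eta_\cA\colon a\mapsto\widehat a$
is an injective morphism $\cA\to GF\cA$ of $\aralg(\sigma)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{l:atoms}\ref{a:dom}, atoms are compatible in $F\cA$ exactly when
they are compatible in $\cA$. Elements below compatible elements are
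compatible. So each $\widehat a$ is a section, and each $R_\Omega$ has the
compatibility property because $\Omega$ is compatibility preserving.

By Lemma~\ref{l:atoms} and~\eqref{e:rest}, the map $\eta_\cA$ is injective and
preserves $-$, $\rest$, and joins. Let $\Omega\in\sigma$. Writing
$a_i=\sum\widehat{a_i}$, and applying complete additivity and
Lemma~\ref{l:atoms}\ref{a:join} to one argument at a time, we get
\[ \eta_\cA\bigl(\Omega(a_1,\dots,a_n)\bigr)
  =\bigcup_{p_1\in\widehat{a_1},\dots,p_n\in\widehat{a_n}}
     \eta_\cA\bigl(\Omega(p_1,\dots,p_n)\bigr)
  =\Omega_{F\cA}(\widehat{a_1},\dots,\widehat{a_n}). \qedhere \]
\end{proof}

We recall the criterion for adjointness by universal arrows
\cite[Chapter~IV, \S1, Theorem~2(ii)]{ML}. Let $G\colon\mathbf D\to\mathbf C$ be
a functor. Suppose that for each object $A$ of $\mathbf C$ we have an object
$FA$ of $\mathbf D$ and a morphism $\eta_A\colon A\to GFA$, such that every
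$h\colon A\to GX$ equals $G\varphi\circ\eta_A$ for exactly one
$\varphi\colon FA\to X$ in $\mathbf D$. Then $F$ extends to a left adjoint of
$G$ with unit $\eta$, its value on $h\colon A\to B$ being determined by
$GFh\circ\eta_A=\eta_B\circ h$.

\begin{theorem}[Borlido and McLean]\label{t:adj}
For every $\sigma$, the assignment $F$ extends to a functor
$\aralg(\sigma)\to\setq(\sigma)\op$ that is left adjoint to $G$. The unit is
$\eta$, and the counit is given by $\lambda_X\colon x\mapsto\{x\}$. For a
morphism $h\colon\cA\to\cB$, the map $Fh\colon\At(\cB)\parrow\At(\cA)$ is
determined by
\begin{equation}\label{e:Fh}
 q\in\dom(Fh)\text{ and }Fh(q)\le a\iff q\le h(a)
 \qquad(a\in\cA,\ q\in\At(\cB)).
\end{equation}
Forgetting the operations and relations indexed by $\sigma$ turns $F$, $G$,
$\eta$, and $\lambda$ into their counterparts for the empty signature.
\end{theorem}

\begin{proof}
Let $h\colon\cA\to GX$ be a morphism. We must find a unique morphism
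$\varphi\colon X\parrow F\cA$ of $\setq(\sigma)$ with
$\varphi^{-1}(\widehat a)=h(a)$ for all $a\in\cA$. Taking $a$ to be an atom
forces
\begin{equation}\label{e:transpose}
 \varphi(x)=p\iff x\in h(p),
\end{equation}
which proves uniqueness. Distinct atoms $p,q$ satisfy $p-q=p$, so $h(p)$ and
$h(q)$ are disjoint, and \eqref{e:transpose} does define a partial function.
As $h$ is complete and $a=\sum\widehat a$,
\[ h(a)=\bigcup_{p\in\widehat a}h(p)=\varphi^{-1}(\widehat a). \]
Each $\varphi^{-1}(\{p\})=h(p)$ is a section. Since $\eta_\cA$ and $h$ are
homomorphisms, for $\Omega\in\sigma^+$ and atoms $p_1,\dots,p_n$ we have
\begin{align*}
 \varphi^{-1}\bigl(\Omega_{F\cA}(\{p_1\},\dots,\{p_n\})\bigr)
  &=\varphi^{-1}\bigl(\eta_\cA(\Omega(p_1,\dots,p_n))\bigr)\\
  &=h\bigl(\Omega(p_1,\dots,p_n)\bigr)\\
  &=\Omega_X\bigl(h(p_1),\dots,h(p_n)\bigr)\\
  &=\Omega_X\bigl(\varphi^{-1}(\{p_1\}),\dots,\varphi^{-1}(\{p_n\})\bigr).
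\end{align*}
So $\varphi$ is a morphism by Lemma~\ref{l:morphisms}\ref{m:pt}, and therefore
$F\dashv G$.

Formula~\eqref{e:Fh} is the equation $GFh\circ\eta_\cA=\eta_\cB\circ h$ written
out. The counit at $X$ is the map~\eqref{e:transpose} for $h$ the identity of
$GX$, which is $x\mapsto\{x\}$. The last assertion holds because $\sigma$ plays
no part in the set quotient underlying $F\cA$, in the $\{-,\rest\}$-reduct of
$GX$, or in the formulas for $Fh$, $G\varphi$, $\eta$, and $\lambda$.
\end{proof}

By~\eqref{e:Fh}, the domain of $Fh$ consists of the atoms lying below some
$h(a)$, and on these $Fh$ satisfies the Galois condition \cite[(3.1)]{BM2} by
which it is defined there. Thus our functors are those of~\cite{BM2}. The case
$\sigma=\emptyset$ of Theorem~\ref{t:adj} is \cite[Theorem~3.9]{BM2}, and the
general case is \cite[Theorem~5.6]{BM2}.

\section{Completion and discrete duality}\label{s:completion}

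In this section we recover the completion and duality theorems that accompany
the adjunction in \cite[\S\S4--5]{BM2}. The results there on completions of
non-atomic algebras are not needed, and we do not reprove them.

\begin{definition}
A representable algebra is \defn{compatibly complete} if each set of
pairwise-compatible elements has a join. A \defn{compatible completion} of an
object $\cA$ of $\aralg(\sigma)$ is an embedding
$\iota\colon\cA\hookrightarrow\cC$ of $(\{-,\rest\}\cup\sigma)$-algebras, where
$\cC$ is representable and compatibly complete, its $\sigma$-operations are
compatibility preserving and completely additive, and each of its elements is a
join of elements of $\iota[\cA]$.
\end{definition}

\begin{theorem}\label{t:completion}
Let $\cA$ be an object of $\aralg(\sigma)$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{c:is} $\eta_\cA$ is a compatible completion.
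\item\label{c:iso} $\eta_\cA$ is an isomorphism if and only if $\cA$ is
  compatibly complete.
\item\label{c:unique} For each compatible completion
  $\iota\colon\cA\hookrightarrow\cC$ there is exactly one isomorphism
  $\theta\colon\cC\to GF\cA$ with $\theta\circ\iota=\eta_\cA$.
\end{enumerate}
\end{theorem}

\begin{proof}
For \ref{c:is}: a union of pairwise-compatible sections is a section, so every
$GX$ is compatibly complete. Each section of $F\cA$ is a union of singletons
$\{p\}=\eta_\cA(p)$, and $\eta_\cA$ is an embedding by Lemma~\ref{l:unit}.

For \ref{c:iso}: suppose $\cA$ is compatibly complete. A section $U$ of $F\cA$
is pairwise compatible in $\cA$, so has a join $a$, and $\widehat a=U$ by
Lemma~\ref{l:atoms}\ref{a:join}. So the embedding $\eta_\cA$ is surjective. The
converse follows from~\ref{c:is}.

For \ref{c:unique}: regard $\iota$ as an inclusion. Each nonzero element of
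$\cC$ lies above a nonzero element of $\cA$, and hence above an atom of $\cA$.
Therefore $\cC$ is atomic and has the same atoms as $\cA$, so $F\cC=F\cA$.
By~\ref{c:iso}, the map $\eta_\cC$ is an isomorphism, and it extends
$\eta_\cA$. It is the only such isomorphism, since isomorphisms preserve joins
and each element of $\cC$ is a join of elements of $\cA$.
\end{proof}

\begin{corollary}\label{c:duality}
The compatibly complete algebras form a full reflective subcategory of
$\aralg(\sigma)$, and $F$ and $G$ restrict to a duality between this subcategory
and $\setq(\sigma)$.
\end{corollary}

\begin{proof}
The map $\lambda_X\colon x\mapsto\{x\}$ is a bijection from $X$ to $\At(GX)$. It
preserves and reflects $\sim$ by~\eqref{e:rest}, and each $R_\Omega$
by~\eqref{e:complex}. So the counit is an isomorphism, and the right adjoint $G$
is full and faithful. Every $GX$ is compatibly complete, and by
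Theorem~\ref{t:completion}\ref{c:iso} every compatibly complete object is
isomorphic to some $GX$. Both claims follow.
\end{proof}

\end{document}
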